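# Complete next-to-leading logarithms with event-by-event NLO matching for jet production at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictions from High Energy Jets (HEJ) contain the leading high-energy logarithms and part of the next-to-leading ones, and are matched to NLO one histogram bin at a time. We construct an ensemble of partonic events with non-negative weights which is NLO accurate for all infrared-safe jet observables at once, and which contains the complete next-to-leading logarithms at full colour. The key step is to read the negative part of the two-parton correlation as a probability for two emissions to merge. We treat dijet production and $W$ production with at least two jets. Our all-order input is Regge factorisation, which is established for partons and which we assume for the $W$ vertex. The results are analytic, and we present no numerical implementation.

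## 1 Introduction

When jets at the LHC are far apart in rapidity, each power of $\alpha_s$ can come with a large logarithm $L$ of energy over transverse momentum. Fixed-order predictions then become unreliable, and can turn negative within the measured phase space [1]. For two-jet observables we call the terms $\alpha_s^{2+n}L^{n-m}$ N$^m$LL.

The HEJ framework [2] sums the LL terms in fully exclusive events. Refs. [3,4] added a gauge-invariant subset of the NLL terms and a matching to NLO, in which each bin is multiplied by $\sigma^{\rm NLO}/\sigma^{\rm HEJ@NLO}$. The denominator is HEJ truncated at NLO. This matching is part of HEJ 2.2 [5]. The recent predictions of ref. [1] also combine LL and partial NLL resummation with NLO, and include LO matching up to five jets.

At large $L$ the numerator and denominator of the ratio are $\sigma_0[1+\alpha_s(\ell L+d)]$ and $\sigma_0[1+\alpha_s(\ell L+d')]$, so

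$$
\frac{\sigma^{\rm NLO}}{\sigma^{\rm HEJ@NLO}}=1+\frac{\alpha_s(d-d')}{1+\alpha_s(\ell L+d')} .\tag{1}
$$

This factor belongs to a bin and not to an event. For $\ell<0$ and $d\neq d'$ it has a pole at $\alpha_sL$ of order one. It also generates NLL terms at every order, which cannot in general be those of QCD since they do not involve the NLO BFKL kernel.

Complete NLL results exist for inclusive quantities. They use the NLO kernel [6] and jet vertices [7], and have been matched additively to NLO [8]. The Monte Carlo solutions of refs. [9] iterate a kernel which is not positive and in which pairs of partons have been integrated over. Pairs were resolved for one central jet in ref. [10], and a more exclusive evolution was proposed in ref. [11]. We know of no construction of exclusive events with complete NLL accuracy.

Here we construct an ensemble $G$ with the following properties.

1. The weights are non-negative, momentum is conserved, and there is no pole at any $\alpha_sL$.
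2. Every infrared-safe two-jet observable is NLO accurate at any rapidity separation.
3. In the high-energy limit every such observable has the complete LL and NLL terms.
4. Rates for more jets can be made LO accurate without affecting the first three properties.

Several of our tools come from parton showers. We use the ordered splittings and damping of POWHEG [12], the veto-and-add treatment of hard radiation of ref. [13], and projection to Born kinematics [14]. Emissions are reclustered, with negative weights, in refs. [15]. Positive higher-order corrections to showers are studied in refs. [16]. The new elements are the merging probability and its use to make the NLL ladder exclusive and NLO exact.

Section 2 states the factorisation on which we rely. Section 3 builds a positive ladder, and section 4 matches it to NLO. Section 5 derives the logarithmic accuracy, at the usual level of perturbative power counting.

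## 2 Factorisation of cross sections in the high-energy limit

We consider $pp\to X+\geq2$ jets, where $X$ is absent or is a leptonically decaying $W$. Beam $a$ travels backward and beam $b$ forward, and $\bar\alpha=\alpha_sN_c/\pi$. Densities refer to the measure $dy\,d^2\mathbf k$ for each parton. They are summed over flavours and include the PDFs, which we take to be non-negative.

An observable $O$ is a bounded, flavour-blind function of the final state. It vanishes unless there are two jets with $p_\perp>2p_0$, which we call the jet cut. For two partons we define the hardness

$$
t=\min(|\mathbf k_1|,|\mathbf k_2|)\,\min(\Delta R_{12},1).
$$

Infrared safety means that recombining such a pair changes $O$ by a positive power of $t$, after integration over the other variables. For $W$ production we take $O$ to be even under reflection in a plane containing the beams, and keep only the even part of all densities.

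The NLO cross section is $\int(B+V)O+\int R\,O$. Here $V$ includes the collinear counterterms, and divergent terms are understood in dimensional regularisation.

The high-energy limit is that of Mueller and Navelet [17]. We take $L=\ln(S/p_0^2)\to\infty$, where $\sqrt S$ is the collider energy. The observable requires a jet carrying at least a fixed fraction of each beam's momentum, and its bounds are uniform in $L$.

Let $j_a$ and $j_b$ be the most backward and most forward partons with $p_\perp>p_0$, and let $Y=y_b-y_a$. An *end* $E$ consists of one of these partons $j$, together with $X$ if $j$ is the nearer of the two to $X$ in rapidity. An end $E^*$ contains one further parton $k$. We write $\mathbf q(E)$ for the total transverse momentum of an end. Up to corrections which fall exponentially with the large rapidity gaps,

$$
B\to h_ah_b,\qquad V\to B\,(\omega^{(1)}Y+V_a+V_b),\qquad R\to h_a^*h_b ,\tag{2}
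$$

where the last limit is for $k$ near end $a$. Each of $h_a,V_a,h_a^*$ depends on end $a$ only, and $\omega^{(n)}$ is twice the $n$-loop gluon trajectory. For a single parton,

$$
h=\frac{2\alpha_sC_A}{\sqrt{N_c^2-1}}\,\frac{xF(x)}{\mathbf p^2}\,\theta(|\mathbf p|-p_0),\qquad F=f_g+\frac{C_F}{C_A}\sum_q(f_q+f_{\bar q}).
$$

The version with a $W$ is given in ref. [18]. When $k$ moves far inside the end, $h^*\to h\rho_1(k)$ with $\rho_1=\bar\alpha/(\pi\mathbf k^2)$.

The LL cross section is the ladder

$$
\sigma^{\rm LL}[O]=\sum_n\int h_ah_b\prod_{i=1}^n\rho_1(k_i)\prod_{i=0}^ne^{\omega^{(1)}(\mathbf q_i)(y_{i+1}-y_i)}\,\delta^2\big(\mathbf q_n-\mathbf q(E_b)\big)\,O ,\tag{3}
$$

with $y_a=y_0<\dots<y_{n+1}=y_b$, $\mathbf q_0=-\mathbf q(E_a)$ and $\mathbf q_i=\mathbf q_{i-1}-\mathbf k_i$.

Our all-order input is the following result [19]. At NLL, the real parts of the amplitudes are products of Reggeon vertices and factors exponential in the rapidity gaps. One needs the two-loop trajectory, the one-loop vertices, and tree-level vertices for at most one pair of partons close in rapidity. Imaginary parts do not contribute to NLL cross sections [20]. For $W$ production we assume the same form. Imaginary parts can then produce reflection-odd terms, which is why we excluded these.

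Let $\rho_2(\mathbf q;k_1,k_2)\geq0$ be the tree-level density for a central $gg$ or $q\bar q$ pair, in the normalisation of eq. (3). It tends to $\rho_1\rho_1$ at large separation. We square the amplitudes and write $\rho_2=\rho_1\rho_1+(\rho_2-\rho_1\rho_1)$, and likewise for $h^*$. The first term extends eq. (3) to all ordered rapidities, and the second is short-ranged.

The NLL cross section is therefore eq. (3) plus the same ladder with one insertion. Let $\Psi$ denote the rest of the ladder together with the observable. The insertion at end $a$ is

$$
I_a\Psi=\int h_aV_a\,\Psi(E)+\int\big[h_a^*-h_a\rho_1\theta(y_k-y_a)\big]\Psi(E^*),\tag{4}
$$

and similarly at end $b$. The central insertion, per unit rapidity, is

$$
I\Psi=\omega^{(2)}\Psi(\emptyset)+\int\rho_1^{(1)}\Psi(k)+\int(\rho_2-\rho_1\rho_1)\Psi(k_1,k_2)+\int\rho_X\Psi(X,k_1,k_2).\tag{5}
$$

Here $\rho_1^{(1)}$ is the one-loop correction to $\rho_1$. The finite tree-level density $\rho_X\geq0$ describes a central $Wq\bar q'$ cluster between two ends without $X$, and is absent for dijets.

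## 3 A positive ladder at NLL

### 3.1 The weights of the rungs

Let $\Pi(k_1,k_2)$ be a single parton with transverse momentum $\mathbf k_1+\mathbf k_2$ and the rapidity of the harder of the two. Adding and subtracting $\Psi(\Pi(k_1,k_2))$ in eq. (5) gives

$$
I\Psi=K^{(1)}\Psi+\int(\rho_2-\rho_1\rho_1)\big[\Psi(k_1,k_2)-\Psi(\Pi(k_1,k_2))\big]+\int\rho_X\Psi .\tag{6}
$$

The second term is finite in four dimensions by infrared safety.

In $K^{(1)}$ the pair is integrated at fixed total transverse momentum. This is the NLO BFKL kernel of ref. [6]. There, the pair mass is cut at $s_\Lambda$ and $\rho_1\rho_1\ln(s_\Lambda/|\mathbf k_1||\mathbf k_2|)$ is subtracted. At large separation $\Delta$ the squared mass is $|\mathbf k_1||\mathbf k_2|e^{\Delta}$, so this prescription is the integral of $\rho_2-\rho_1\rho_1$ over $\Delta$.

We use the four-dimensional form of the kernel in eqs. (5)–(8) of Andersen and Sabio Vera [9]. It contains an integrable function $\widetilde{\mathcal K}_r$, given explicitly in their eq. (6), and

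$$
\xi(\mathbf k^2)=\bar\alpha+\frac{\bar\alpha^2}{4}\left(\frac43-\frac{\pi^2}3+\frac{5\beta_0}{3N_c}-\frac{\beta_0}{N_c}\ln\frac{\mathbf k^2}{\mu^2}\right),\qquad \beta_0=\tfrac{11}3N_c-\tfrac23n_f .
$$

Define $\kappa(\mathbf q,\mathbf k)$ and the constant $c_0$ by

$$
\bar\alpha+\bar\alpha^2\kappa=\xi(\mathbf k^2)+\pi\mathbf k^2\,\widetilde{\mathcal K}_r(\mathbf q,\mathbf q-\mathbf k),\qquad
c_0\bar\alpha^2=\tfrac32\zeta_3\bar\alpha^2+\int_{|\mathbf k|<|\mathbf q|}\!d^2\mathbf k\;\widetilde{\mathcal K}_r(\mathbf q,\mathbf q-\mathbf k) .
$$

The sum of the LO and NLO kernels is then

$$
K\Psi=\int\frac{d^2\mathbf k}{\pi\mathbf k^2}(\bar\alpha+\bar\alpha^2\kappa)\big[\Psi(k)-\theta(|\mathbf q|-|\mathbf k|)\Psi(\emptyset)\big]+c_0\bar\alpha^2\Psi(\emptyset).\tag{7}
$$

To make the rungs positive we introduce $\eta(x)=1+\tanh x$, which obeys $0<\eta<2$ and $|\eta(x)-1-x|\leq x^2$. In eq. (3) we replace

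$$
\rho_1\to\frac{A}{\pi\mathbf k^2}\,\theta(|\mathbf k|-\lambda),\qquad
\omega^{(1)}\to\omega_\lambda=c_0\bar\alpha^2-\int_{\lambda<|\mathbf k|<|\mathbf q|}\frac{d^2\mathbf k}{\pi\mathbf k^2}\,A,\qquad
A=\bar\alpha\,\eta(\bar\alpha\kappa).\tag{8}
$$

As $\lambda\to0$ this reproduces eq. (7) up to $\mathcal O(\bar\alpha^3)$.

The sum over the number of gluons converges for every $\bar\alpha$ and $Y$, uniformly in $\lambda$. To see this, let $f(\mathbf q)=1/|\mathbf q|$. Since $0<A<2\bar\alpha$,

$$
\omega_\lambda f(\mathbf q)+\int_{|\mathbf k|>\lambda}\frac{d^2\mathbf k}{\pi\mathbf k^2}A\,f(\mathbf q-\mathbf k)\leq\Omega f(\mathbf q),\qquad \Omega=2J\bar\alpha+|c_0|\bar\alpha^2,
$$

where

$$
J=\int\frac{d^2\mathbf k}{\pi\mathbf k^2}\left|\frac{|\mathbf q|}{|\mathbf q-\mathbf k|}-\theta(|\mathbf q|-|\mathbf k|)\right|
$$

is a finite number. Let $T_n(\mathbf q,Y)$ be the ladder with at most $n$ gluons, with $f$ evaluated on its last momentum. We have $T_0\leq e^{\Omega Y}f$. If the same bound holds for $T_{n-1}$, integration over the first emission gives

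$$
T_n\leq f\left[e^{\omega_\lambda Y}+(\Omega-\omega_\lambda)\int_0^Ydy\;e^{\omega_\lambda y+\Omega(Y-y)}\right]=e^{\Omega Y}f .\tag{9}
$$

### 3.2 Splitting and merging

It remains to generate the second term of eq. (6), which has no definite sign. Suppose that an ensemble contains single objects with density $w$ and pairs with density $s$, and that the pairs should have density $r\geq0$. With $(x)_+=\max(x,0)$, we introduce two moves:

- a pair **merges** into its image under $\Pi$ with probability $(s-r)_+/s$;
- an object **splits** into a pair with that image at the rate $(r-s)_+/w$.

The first expression is a probability because $r\geq0$. Neither move changes the weight of the event or its total transverse momentum. At lowest order their combined effect is

$$
\int(r-s)_+\big[\Psi({\rm pair})-\Psi(\Pi\,{\rm pair})\big]+\int(s-r)_+\big[\Psi(\Pi\,{\rm pair})-\Psi({\rm pair})\big]
=\int(r-s)\big[\Psi({\rm pair})-\Psi(\Pi\,{\rm pair})\big].\tag{10}
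$$

For the gluons of the ladder we take $(w,s,r)=(\rho_1,\rho_1\rho_1,\rho_2)$. The momentum $\mathbf q$ in $\rho_2$ is the one entering the gluon, or the pair, from side $a$. Eq. (10) is then the required term. Any two gluons may merge, whether or not they are adjacent.

The soft limit shows why merging is needed. A soft gluon near a hard one sees three octet charges: the hard gluon and the two halves of the ladder. Summing the three eikonal dipoles gives

$$
\frac{\rho_2}{\rho_1\rho_1}\to1+\frac{\cos\phi}{2(\cosh\Delta-\cos\phi)},\tag{11}
$$

where $\phi$ is the azimuthal separation. The correlation is negative for $\cos\phi<0$, and its integral over the soft momentum diverges. Discarding such events would spoil the cancellation with the virtual terms. Merging preserves it, and here has probability at most $1/4$.

The moves are made in order of decreasing $t$, down to $t=\lambda$. Each pair is considered once, at its own value of $t$, while splittings occur as a Poisson process in $t$. Probabilities and rates are evaluated on the original ladder, and the products of a move take no further part. The incoming momentum fractions $x_a,x_b$ are always fixed by the final state, and a move which would raise either to one or above is rejected.

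## 4 NLO matching

We now apply the same moves to the ends, using exact matrix elements. For an end, $\Pi E^*$ is obtained by adding $\mathbf k$ to the transverse momentum of $j$ at fixed rapidity.

The two ends of a ladder do not balance in transverse momentum. A hat will denote the configuration in which $j_b$ is shifted, at fixed rapidity, so that $(E_a,E_b)$ or $(E_a^*,E_b)$ does balance. For $(E_a,E_b^*)$ we shift $j_a$ instead.

Let $\Theta_2$ require $y_a<y_b$ and that the momentum fractions computed from the two ends be below one. Let $\Theta_a$ impose the same on $(E_a^*,E_b)$. It also requires that $j_a,j_b$ be the outermost of the three partons with $p_\perp>p_0$, and that $k$ be closer in $\Delta R$ to $j_a$ than to $j_b$. We define

$$
w=\Theta_2\,h_ah_b\,\widehat{\left(\frac{B}{h_ah_b}\right)},\qquad
r_a=\Theta_a\,h_a^*h_b\,\widehat{\left(\frac{R}{h_a^*h_b}\right)},\tag{12}
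$$

and $r_b$ likewise. A hatted configuration is *admissible* if it passes the same $\Theta$ and the jet cut. Otherwise the hatted ratio is replaced by one.

A three-parton event which passes the jet cut has at least two partons with $p_\perp>p_0$, so it has exactly one such labelling. On balanced events passing the cut we therefore have $w=B$ and $r_a+r_b=R$.

To let the PDFs feel the momentum of all emissions, we multiply each ladder by

$$
P=\prod_{c=a,b}\min\left\{1,\frac{x_cF(x_c)}{x_c^0F(x_c^0)}\right\},
$$

where $x_c^0$ is computed from the two ends alone. At first order the ladder then supplies a gluon next to end $a$ with density

$$
s_a=\Theta_a\,\theta(y_a<y_k<y_b)\;w(E_a,E_b)\,\rho_1(k)\,P .\tag{13}
$$

Here $E_a$ is $E_a^*$ without $k$, and $P$ is computed from these three objects.

Splitting is unsuitable where the Born density of the parent vanishes. Following ref. [12], we confine the moves to the region

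$$
u_a=1:\qquad t<p_0,\qquad \max(r_a,s_a)\leq N\rho_1(k)\,\big(1+\Delta R_{jk}^{-2}\big)\,w(\Pi E_a^*,E_b),
$$

and set $u_a=0$ elsewhere. The function $N$ depends on the end only. It is chosen large enough that this region contains the soft and collinear limits, in which $r_a$ is bounded by the Born density times the usual singular factors. As in other multiplicative matchings, we assume the PDFs regular enough that $N$ exists and that the ratios used here are integrable.

On Born events passing the jet cut, define

$$
B\,v^{\rm NLO}=V-B\,\omega^{(1)}Y+\sum_{c=a,b}\int_\Pi u_c\,(r_c-s_c),\tag{14}
$$

where $\int_\Pi$ runs over $k$ at fixed $\Pi E^*$. This is finite. The integral of $r_c$ cancels the poles of $V$, and that of $s_c$ cancels the pole of $\omega^{(1)}$.

By eq. (2), at large $Y$ we have $r_a\to h_a^*h_b$ and $s_a\to\bar s_ah_b$, where $\bar s_a$ depends on end $a$ only. The condition $u_a=1$ also becomes independent of end $b$. Hence $v^{\rm NLO}\to v_a+v_b$, with

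$$
h_av_a=h_aV_a+\int_\Pi u_a\,(h_a^*-\bar s_a).\tag{15}
$$

These functions need no new loop calculation. For a jet, $v_a$ is half the limit of $v^{\rm NLO}$ in symmetric dijet kinematics. For an end with a $W$, it is the limit of $v^{\rm NLO}$ minus the jet function of the other end. For unbalanced ends we set

$$
v=v_a+v_b+\widehat{\big(v^{\rm NLO}-v_a-v_b\big)},\tag{16}
$$

and drop the last term if the hatted configuration is not admissible.

The ensemble $G$ is the union of three samples, each built on the ladder of eq. (8).

**A.** Ladders with $h_ah_b$ replaced by $w\,\eta(v)P$. For each gluon in sector $c$ with $u_c=0$, the weight is multiplied by $\min(1,r_c/s_c)$. The moves of section 3.2 are then made in a single sequence. They comprise the gluon moves and the end moves with $(w,s_c,r_c)$ in the region $u_c=1$.

**B.** Ladders with one end $E_c^*$, and with $h_ah_b$ replaced by $(1-u_c)(r_c-s_c)_+P$.

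**C.** For $W$ production, ladders with end weight $h_ah_bP$ and one rung $\rho_X$.

All these weights are non-negative, and momentum is conserved by construction. The ladder is bounded by eq. (9), the factors $\eta$ and $P$ are bounded, and the moves preserve the weight. No truncated series appears in a denominator. This gives property 1.

We now expand $G$ to relative order $\alpha_s$, with $\lambda\to0$. Gluon moves, the correction $\kappa$ and sample C all begin at relative order $\alpha_s^2$. Writing $O_2$ and $O_3$ for the observable on two and three partons,

$$
G[O]=\int B\,(1+v+\omega^{(1)}Y)\,O_2+\sum_c\int\Big\{s_cO_3+(1-u_c)(r_c-s_c)O_3+u_c(r_c-s_c)\big(O_3-O_2\circ\Pi\big)\Big\}+\dots\tag{17}
$$

The three terms in braces come from the ladder gluon, from the reweighting in A together with sample B, and from eq. (10). Their sum is $r_cO_3-u_c(r_c-s_c)\,O_2\circ\Pi$. On balanced events $v=v^{\rm NLO}$, so eq. (14) cancels the second term and

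$$
G[O]=\int(B+V)\,O_2+\int R\,O_3+\mathcal O(\alpha_s^4).\tag{18}
$$

This is property 2. It holds at any $Y$ and does not use the all-order input.

## 5 Logarithmic accuracy

### 5.1 Infrared finiteness

We first check that no logarithms of $\lambda$ remain at higher orders. The moves conserve probability, so they enter only through differences $O({\rm after})-O({\rm before})$.

By soft and collinear factorisation of the tree-level densities, the rate of moves above a hardness $\tau$ grows at most as a power of $\ln\tau$ at each order. Each move changes $O$ by a positive power of its hardness. All moves below $\tau$ together therefore change the result by a power of $\tau$, up to logarithms.

Now add to a ladder a gluon with $|\mathbf k|\ll\tau\ll p_0$. It can merge only at $t\leq|\mathbf k|$. It affects moves above $\tau$ in two ways: it shifts the momenta on which they depend by $\mathcal O(|\mathbf k|)$, and it can itself split into a pair harder than $\tau$. The rate for the latter is $\mathcal O(\mathbf k^2/\tau^2)$ up to logarithms, because it is divided by $\rho_1(k)$. The gluon has $u_c=1$, so it is not reweighted, and its effect on $P$ vanishes with $\mathbf k$.

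Taking $\tau^2=|\mathbf k|p_0$ shows that the observable, averaged over the moves, changes by a power of $|\mathbf k|$. The real and virtual terms of eq. (8) then combine as in eq. (7), and the limit $\lambda\to0$ is finite.

### 5.2 The LL and NLL terms

Consider a contribution of relative order $\alpha_s^n$. Every factor which connects two objects of the ladder, other than through the momenta $\mathbf q_i$, falls exponentially with their rapidity separation:

- gluon moves are proportional to $|\rho_2-\rho_1\rho_1|$;
- end moves, the reweighting in A, and sample B are proportional to $|r_c-s_c|$;
- a gluon affects $P$, or the rejection of a move, only near the kinematic boundary;
- one move can pre-empt another only if they share an object.

The hatted corrections in eqs. (12) and (16) connect opposite ends, and vanish as $L\to\infty$.

We group objects connected by these factors into clusters. The observable fixes the ends near the kinematic boundary, so clusters attached to them give no power of $L$. Every other cluster can be translated in rapidity and gives at most one power of $L$, since $O$ is bounded. Such a free cluster costs at least one power of $\alpha_s$. It costs exactly one only if it is an LL gluon or an LL virtual correction.

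The terms $\alpha_s^nL^n$ and $\alpha_s^nL^{n-1}$ therefore arise in only three ways.

*All clusters are LL.* This gives eq. (3).

*One free cluster is of order $\alpha_s^2$.* The candidates are the second-order terms in eq. (8), a split gluon, a merged pair, and the rung $\rho_X$. The first gives $K^{(1)}$, and the two moves give eq. (10). The sum is eq. (6), which is the QCD insertion $I$. An LL emission falling inside this cluster would enlarge it and cost a further power of $L$.

*One end is corrected at order $\alpha_s$.* We collect the contributions of $v_a$, of $P$, of the region $u_a=0$, and of the end moves, in that order:

$$
\begin{aligned}
&\int h_av_a\Psi(E)+\int\big[\bar s_a-h_a\rho_1\theta(y_k-y_a)\big]\Psi(E^*)\\
&\quad+\int(1-u_a)(h_a^*-\bar s_a)\Psi(E^*)+\int u_a(h_a^*-\bar s_a)\big[\Psi(E^*)-\Psi(\Pi E^*)\big].
\end{aligned}
$$

By eq. (15), the term in $\Psi(\Pi E^*)$ turns $v_a$ into $V_a$. The terms in $\Psi(E^*)$ add up to $h_a^*-h_a\rho_1\theta(y_k-y_a)$. The result is the QCD insertion $I_a$ of eq. (4), and the same holds at end $b$.

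We conclude that

$$
\big(G[O]-\sigma^{\rm QCD}[O]\big)\Big|_{\alpha_s^{2+n}}=\mathcal O(L^{n-2}),\tag{19}
$$

which is property 3. We have made no approximation in colour. The result covers jet vetoes, jet multiplicities, azimuthal correlations and the dependence on the jet algorithm, provided that the scale ratios in $O$ are held fixed.

### 5.3 Higher multiplicities and NNLO

For each $m\geq4$ up to a chosen maximum, let $B_m$ be the exact tree-level density for $m$ resolved jets. Let $G_m\geq0$ be the lowest-order density of $G$ in the same region.

We project each event with exactly $m$ jets onto balanced, massless jets at the same rapidities, as in HEJ [21]. We multiply its weight by $\min(1,B_m/G_m)$, or by one if the projection is not a physical $m$-jet configuration. We also add tree-level events with density $(B_m-G_m)_+$. The weights remain non-negative and the $m$-jet density becomes $B_m$ at lowest order.

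These changes start at $\alpha_s^4$, so eq. (18) is unaffected. By section 5.2, $G_m$ and $B_m$ agree up to exponentially small terms unless at least two rapidity gaps between jets are short. Such events have lost two powers of $L$, so eq. (19) is also unaffected. This is property 4.

If an NNLO calculation is available, one may add the difference between its $\alpha_s^4$ term and that of $G$. By eq. (19) this difference is bounded as $L\to\infty$. The result is NNLO+NLL accurate, although this last step can introduce negative weights.

## 6 Conclusion

We have constructed exclusive events with non-negative weights which combine NLO accuracy for all infrared-safe two-jet observables with the complete NLL high-energy logarithms. This extends the partial NLL accuracy and bin-by-bin matching of refs. [3,4], and removes the pole in eq. (1). The ingredients are tree-level amplitudes, a standard NLO calculation and the known NLO BFKL kernel.

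The NLL statement applies in the Mueller–Navelet limit, and for $W$ production it rests on the assumed factorisation of the $W$ vertex. We have not treated flavour-tagged observables, or central Higgs emission, which would need its own one-loop vertex. The collinear logarithms which make the NLO kernel large are bounded by eq. (8) but are not resummed. The efficiency of the method and the size of its corrections at the LHC remain to be determined numerically.

## References

[1] J. R. Andersen, S. Jaskiewicz, A. Maier and J. M. Smillie, arXiv:2609.36023.

[2] J. R. Andersen and J. M. Smillie, arXiv:0908.2786 and arXiv:1101.5394.

[3] E. P. Byrne, *Logarithmic corrections for jet production at the LHC*, arXiv:2110.08017.

[4] J. R. Andersen et al., arXiv:2012.10310.

[5] J. R. Andersen et al., arXiv:2303.15778.

[6] V. S. Fadin and L. N. Lipatov, Phys. Lett. B 429 (1998) 127; M. Ciafaloni and G. Camici, Phys. Lett. B 430 (1998) 349.

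[7] J. Bartels, D. Colferai and G. P. Vacca, hep-ph/0112283 and hep-ph/0206290.

[8] D. Colferai et al., arXiv:1709.10370; F. G. Celiberto and F. Lonigro, arXiv:2609.04395.

[9] J. R. Andersen and A. Sabio Vera, hep-ph/0309331; G. Chachamis and A. Sabio Vera, arXiv:1512.03603.

[10] J. Bartels, A. Sabio Vera and F. Schwennsen, hep-ph/0608154.

[11] J. R. Andersen, hep-ph/0602182.

[12] P. Nason, hep-ph/0409146; S. Alioli, P. Nason, C. Oleari and E. Re, arXiv:0805.4802.

[13] P. Nason and G. P. Salam, arXiv:2111.03553.

[14] M. Cacciari, F. A. Dreyer, A. Karlberg, G. P. Salam and G. Zanderighi, arXiv:1506.02660.

[15] M. Rubin, G. P. Salam and S. Sapeta, arXiv:1006.2144; L. Lönnblad and S. Prestel, arXiv:1211.4827.

[16] S. Jadach et al., arXiv:1002.0010; S. Ferrario Ravasio et al., arXiv:2307.11142; M. van Beekveld et al., arXiv:2504.05377.

[17] A. H. Mueller and H. Navelet, Nucl. Phys. B 282 (1987) 727.

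[18] J. R. Andersen, V. Del Duca, F. Maltoni and W. J. Stirling, hep-ph/0105146.

[19] V. S. Fadin, R. Fiore, M. G. Kozlov and A. V. Reznichenko, hep-ph/0602006; V. S. Fadin, M. G. Kozlov and A. V. Reznichenko, arXiv:1507.00823.

[20] V. S. Fadin, hep-ph/9807528.

[21] J. R. Andersen, T. Hapola, M. Heil, A. Maier and J. M. Smillie, arXiv:1805.04446.
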